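\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rs}{\operatorname{rs}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sums of triangular numbers]
{Sums of triangular numbers\\ for arbitrary modulus and complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren found exact formulas for the number of representations of an
integer as a sum of $4m^2/d$ triangular numbers, if $d\mid 2m$, and of
$4m(m+1)/d$ triangular numbers, if $d\mid 2m$ or $d\mid 2m+2$. We
evaluate his sums for all $m$ and $d$, with the summation variables in
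arbitrary residue classes, and determine exactly when they count sums
of triangular numbers. We then extend all these identities to complex
$m$, as hook length formulas. For each modulus $d$, this gives a
formula for any number of triangles. The identities of Kac--Wakimoto,
Getz--Mahlburg and Rosengren are recovered at integer points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\triangle_N(x)$ be the number of ways to write $x$ as an ordered
sum of $N$ triangular numbers, so that
\begin{equation}\label{gf}
\sum_{x=0}^\infty\triangle_N(x)q^x=\triangle(q)^N,\qquad
\triangle(q)=\sum_{j=0}^\infty q^{\frac12j(j+1)}.
\end{equation}
Legendre expressed $\triangle_4$ and $\triangle_8$ as divisor sums.
Kac and Wakimoto \cite{kw} conjectured, and Milne \cite{mi} and Zagier
\cite{z} proved, extensions to $N=4m^2$ and $N=4m(m+1)$. These are
sums over the solutions of $k_1l_1+\dots+k_ml_m=y$, weighted by a
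product of linear factors. For instance,
$$\triangle_{24}(x)=\frac1{72}\sum_{\substack{k_1l_1+k_2l_2=x+3\\
k_1>k_2>0,\ l_i\text{ odd positive}}}k_1^3k_2^3(k_1^2-k_2^2)^2.$$
Getz and Mahlburg \cite{gm} found a formula of this shape for $N=2m$.
Rosengren \cite[Theorem 4.1]{r1} unified and extended these results by
introducing a modulus $d$. His theorem covers $N=4m^2/d$ for
$d\mid2m$, and $N=4m(m+1)/d$ for $d\mid 2m$ or $d\mid 2m+2$.

Further identities have since been derived from the denominator
formulas of other affine superalgebras; see \cite{gr,ms1,ms2}. In each
of these families, $N$ is a quadratic polynomial in an integer rank.
Modular forms give formulas with $m=2$ and unbounded weight, as in
\cite{ik} for squares, but their summands are not given as products.

Rosengren's theorem has three restrictions: $d$ satisfies a
divisibility condition, the $k_i$ lie in particular residue classes,
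and $m$ is an integer. We remove all three, using two ideas.

The first is that Rosengren's sums factor over the residue classes,
and that each factor can be evaluated separately. For any $m$, $d$ and
residue classes, the generating function turns out to be a power of
$\triangle(q^d)$ times an explicit theta quotient. The quotient
disappears precisely when a parity condition holds. For example, if
$s$ and $d$ are any integers with $0<s<d/2$, then
\begin{equation}\label{t8}
\triangle_8(x)=\frac1{d^2}\Bigg(\sum_{k_1\equiv-k_2\ (d)}(k_1+k_2)^2
-\sum_{k_1\equiv k_2\ (d)}(k_1-k_2)^2\Bigg).
\end{equation}
Both sums are over $k_1l_1+k_2l_2=d(x+1)$ with $k_1>k_2>0$,
$k_i\equiv\pm s\pod d$ and $l_i$ odd and positive. The cases $d=3,4$
appear in \cite{r1}. For the residue classes used in \cite{r1}, we
find that the divisibility conditions imposed there are necessary for
obtaining a power of $\triangle(q^d)$.

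The second idea is to encode the $k_i$ by a partition $\lambda$ and to
write the weight as a product over its boxes, in which $m$ is merely a
parameter. For $d=1$ the result is
\begin{equation}\label{hook}
\sum_\lambda q^{|\lambda|}\prod_{(i,j)\in\lambda}
\frac{(z+\lambda_i+\lambda_j-i-j+1)(z-\lambda_i'-\lambda_j'+i+j-1)}
{(\lambda_i+\lambda_j'-i-j+1)^2}
=(q;q^2)_\infty\,\triangle(q)^{z^2},
\end{equation}
valid for all complex $z$. At $z=2m$ and $z=2m+1$, the sum collapses
to the two Kac--Wakimoto formulas. There is such an identity for every
modulus and every choice of residue classes. In particular, we obtain
formulas for $4m^2/d$ and $4m(m+1)/d$ triangles for all $d\geq1$ and
all $m\in\mathbb C$, including any odd number of triangles. Some change
of shape is unavoidable here: we show that a sum over a fixed number
of pairs $(k_i,l_i)$, with quasi-polynomial weights, can only give an
even number of triangles.

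The model for \eqref{hook} is the formula of Nekrasov and Okounkov
\cite{no} and Westbury \cite{we}, which extends Macdonald's identities
for powers of the eta function to complex rank. From Han \cite{h} we
borrow the use of polynomiality in the rank, and of hook lengths
divisible by a modulus. Other affine Lie algebras are treated in
\cite{p,wa}. The formulas with symplectic and orthogonal contents
conjectured by Amdeberhan and proved by Yang \cite{y} are close
relatives of \eqref{hook}. Our factorization over residue classes is
analogous to Littlewood's factorization of characters at roots of
unity; see \cite{a,ak}.

Section \ref{ps} fixes notation and proves three lemmas. Section
\ref{ssc} contains a direct proof of \eqref{hook}. The main results,
Theorems \ref{ta} and \ref{tb}, are stated with their consequences in
Section \ref{sg} and proved in Section \ref{sp}.

\section{Preliminaries}\label{ps}

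\subsection{Notation}
We take $0<q<1$, except that sums over all partitions are read as
formal power series in $q$. We write
$$(x;q)_\infty=\prod_{j=0}^\infty(1-xq^j),\qquad
\theta(x;q)=(x;q)_\infty(q/x;q)_\infty,$$
so that $\theta(qx;q)=-x^{-1}\theta(x;q)$. By Gauss' identity,
$\triangle(q)=(q^2;q^2)_\infty/(q;q^2)_\infty$. We use \eqref{gf} to
define $\triangle_N(x)$ for complex $N$; it is a polynomial in $N$. We
put $\triangle_N(x)=0$ unless $x$ is a non-negative integer.

Throughout, $d$ is a positive integer, and $x\equiv y$ means
$x-y\in d\Z$ unless another modulus is given. An \emph{index} is a
sequence $k=(k_1>\dots>k_m>0)$ in $\frac12\Z$, with $m\geq0$. We put
$|k|=\sum_ik_i$. As in \cite{r1}, $k\simeq r$ means that $k$ and $r$
agree modulo $d$ up to order and signs. For $0\leq j\leq d$, let
$$a_j(k)=|\{i;\ k_i\equiv\pm j/2\}|.$$
Then $k\simeq r$ if and only if $a_j(k)=a_j(r)$ for all $j$.

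The weight that occurs in Rosengren's theorem is
\begin{multline*}
W_d(k)=(-1)^{|\{i;\ d/2<(k_i\bmod d)<d\}|}
\prod_{k_i\equiv0}2k_i^3\prod_{k_i\equiv d/2}2k_i\\
\times\prod_{\substack{i<j\\k_i\equiv k_j}}(k_i-k_j)^2
\prod_{\substack{i<j\\k_i\equiv-k_j}}(k_i+k_j)^2.
\end{multline*}
It is non-zero for every index. Our object of study is
\begin{equation}\label{sd}
S_d(r;q)=\sum_{k\simeq r}W_d(k)\prod_{i=1}^m\frac{q^{k_i}}{1-q^{2k_i}}
=\sum_{\substack{k\simeq r\\ l_i\text{ odd positive}}}
W_d(k)\,q^{k_1l_1+\dots+k_ml_m}.
\end{equation}

A non-negative integer $n$ will be written $n=2m+\ep$, with
$\ep\in\{0,1\}$. To a partition $\lambda$ with at most $m$ parts we
associate the index $k(\lambda)$ given by
$$k_i(\lambda)=\lambda_i+\frac{n+1}2-i,\qquad 1\leq i\leq m.$$
This gives each index of length $m$ with entries in $\Z+(n+1)/2$
exactly once. We put $\rho=k(\emptyset)$. In this notation,
\cite[Theorem 4.1]{r1} states that
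\begin{equation}\label{ros}
S_d(\rho;q)=W_d(\rho)\,q^{|\rho|}\,\triangle(q^d)^{(n^2-\ep)/d},
\end{equation}
provided that
\begin{equation}\label{div}
n\text{ is even and }n\equiv0,\qquad\text{or}\qquad
n\text{ is odd and }n\equiv\pm1.
\end{equation}
For even $n$, the variables $k_i$ of \cite{r1} are twice ours.

\subsection{Partitions}
We follow \cite{ma} for partitions and symmetric functions. To a
partition $\lambda$ we attach two multisets. The first, $H(\lambda)$,
consists of the hook lengths $\lambda_i+\lambda'_j-i-j+1$ of the boxes
$(i,j)\in\lambda$. The second, $C(\lambda)$, consists of the
$2|\lambda|$ numbers
$$\lambda_i+\lambda_j-i-j+1,\qquad i+j-1-\lambda_i'-\lambda_j',
\qquad(i,j)\in\lambda.$$
For $n\in\Z$ and $z\in\mathbb C$, define
\begin{equation}\label{w}
w_{d,n}(\lambda;z)=\prod_{c\in C(\lambda)}(-1)^{\lfloor(n+c)/d\rfloor}
\prod_{\substack{c\in C(\lambda)\\ c\equiv-n}}(z+c)
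\prod_{\substack{h\in H(\lambda)\\ h\equiv0}}\frac1{h^2}.
\end{equation}
Let $b_c(\lambda)$ be the number of boxes with $j-i\equiv c$. We write
$\lambda\sim\mu$ if
\begin{equation}\label{sim}
b_c(\lambda)-b_{-n-c}(\lambda)=b_c(\mu)-b_{-n-c}(\mu)
\qquad\text{for all }c\in\Z.
\end{equation}
Both $w_{d,n}$ and the relation $\sim$ depend on $n$ only modulo $d$.

To compute with these objects, we put
$$\delta=t^{1/2}-t^{-1/2},\qquad
B_\lambda=\sum_{(i,j)\in\lambda}t^{j-i},$$
and let a bar denote the substitution $t\mapsto t^{-1}$. The next
identity is known, cf.\ \cite{ny}; we include a short proof.

\begin{lemma}\label{lb}
For any partitions $\lambda$ and $\mu$,
$$B_\lambda+\bar B_\mu+\delta^2B_\lambda\bar B_\mu
=\sum_{(i,j)\in\lambda}t^{\lambda_i+\mu_j'-i-j+1}
+\sum_{(i,j)\in\mu}t^{i+j-1-\mu_i-\lambda_j'}.$$
\end{lemma}

\begin{proof}
For $\lambda=\emptyset$, this follows by reversing each row of $\mu$.
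Adding a box $(a,b)$ to $\lambda$ increases the left-hand side by
$t^{b-a}(1+\delta^2\bar B_\mu)$, and the right-hand side by $t^{b-a}$
times
$$t^{\mu_b'-b+1}+(t-1)\sum_{j<b}t^{\mu_j'-j}
-(1-t^{-1})\sum_{i\leq\mu_b'}t^{i-\mu_i}.$$
Sum the boxes of $\mu$ with $j<b$ by columns and the others by rows.
This gives
$$\delta^2\bar B_\mu=(t-1)\sum_{j<b}(t^{\mu_j'-j}-t^{-j})
+(1-t^{-1})\sum_{i\leq\mu_b'}(t^{i-b+1}-t^{i-\mu_i}).$$
The contributions of $t^{-j}$ and $t^{i-b+1}$ telescope to
$t^{\mu_b'-b+1}-1$, so the two increments agree.
\end{proof}

The cases $\mu=\lambda$ and $\mu=\lambda'$ read
\begin{equation}\label{hc}
B_\lambda+\bar B_\lambda+\delta^2B_\lambda\bar B_\lambda
=\sum_{h\in H(\lambda)}(t^h+t^{-h}),\qquad
2B_\lambda+\delta^2B_\lambda^2=\sum_{c\in C(\lambda)}t^c.
\end{equation}

We can now connect sums over partitions with the series \eqref{sd}.
For $d=1$, part (a) below is a dimension formula of El Samra and King
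\cite{ek}, and the sign rule \eqref{mod} is an instance of King's
modification rule \cite{ki}.

\begin{lemma}\label{lc}
Let $n=2m+\ep\geq0$, let $\mu$ be a partition with at most $m$ parts
and let $r=k(\mu)$. Then
\begin{align}
\tag{a} w_{d,n}(\mu;n)&=(-1)^{a_d(r)+a_d(\rho)}\frac{W_d(r)}{W_d(\rho)},\\
\tag{b} \sum_{\lambda\sim\mu}q^{|\lambda|}w_{d,n}(\lambda;n)
&=q^{|\mu|}w_{d,n}(\mu;n)\,(q^{1+\ep};q^2)_\infty\,
\frac{S_d(r;q)}{W_d(r)\,q^{|r|}}.
\end{align}
In \emph{(b)} there is no restriction on the length of $\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z+(n+1)/2$. For any partition $\lambda$, put
$$y_j^0=\frac{n-1}2+j,\qquad y_j=y_j(\lambda)=y_j^0-\lambda_j',
\qquad j\geq1.$$
This identifies partitions with strictly increasing sequences in
$\Lambda$ such that $y_j=y_j^0$ for large $j$. We have
$|\lambda|=\sum_j(y_j^0-y_j)$, and $\lambda$ has at most $m$ parts if
and only if $y_1>0$. Summing by columns gives
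\begin{equation}\label{uc}
U_\lambda:=\delta t^{n/2}B_\lambda=\sum_j(t^{y_j^0}-t^{y_j}).
\end{equation}
If $\lambda$ has at most $m$ parts and $k=k(\lambda)$, summing by rows
gives
\begin{equation}\label{ur}
U_\lambda=\sum_{i=1}^m(t^{k_i}-t^{\rho_i}).
\end{equation}
In that case, the $k_i$ are therefore the positive elements of
$\Lambda$ that are not among the $y_j$.

For any $\lambda$, define
$$V_\lambda=\frac{t^{n/2}-t^{-n/2}}{\delta}+U_\lambda+\bar U_\lambda
=V_\emptyset+\delta\,(t^{n/2}B_\lambda-t^{-n/2}\bar B_\lambda).$$
Then $\bar V_\lambda=V_\lambda$ and $V_\lambda(1)=n$. By \eqref{uc},
the coefficient of $t^v$ in $V_\lambda$, for $v\in\Lambda$, is
\begin{equation}\label{vc}
1-|\{j;\ y_j=v\}|-|\{j;\ y_j=-v\}|.
\end{equation}
If $\lambda$ has at most $m$ parts, \eqref{ur} gives
\begin{equation}\label{vk}
V_\lambda=\ep+\sum_{i=1}^m(t^{k_i}+t^{-k_i}).
\end{equation}
Squaring the definition and using \eqref{hc}, we find for all
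$\lambda$ that
\begin{equation}\label{vs}
V_\lambda^2-V_\emptyset^2=\sum_{c\in C(\lambda)}(t^{n+c}+t^{-n-c})
-2\sum_{h\in H(\lambda)}(t^h+t^{-h}).
\end{equation}

Call $\lambda$ \emph{regular} if $y_i+y_j\neq0$ for all $i\leq j$,
that is, if no coefficient \eqref{vc} equals $-1$. The constant term
of $V_\lambda^2-V_\emptyset^2$ is the sum of the squares of these
coefficients minus their sum. By \eqref{vs}, it follows that
$-n\in C(\lambda)$ if and only if $\lambda$ is not regular. In that
case, $w_{d,n}(\lambda;n)=0$.

Suppose that $\lambda$ is regular. If $\gamma_u$ denotes the
coefficient of $t^u$ in \eqref{vs}, then
\begin{equation}\label{abs}
|w_{d,n}(\lambda;n)|=\prod_{u>0,\ d\mid u}u^{\gamma_u}.
\end{equation}
The sign of $w_{d,n}(\lambda;n)$ is $\prod_c\sigma(n+c)$, where
$\sigma(u)=(-1)^{\lfloor u/d\rfloor}$ for $d\nmid u$ and
$\sigma(u)=(-1)^{u/d}\sgn(u)$ for $d\mid u$. Note that
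$\sigma(-u)=-\sigma(u)$. By \eqref{hc},
$$\sum_{c\in C(\lambda)}t^{n+c}\equiv U_\lambda(t)^2
\equiv U_\lambda(t^2)\pmod2.$$
Hence,
\begin{equation}\label{sg2}
\sgn w_{d,n}(\lambda;n)=\prod_j\sigma(2y_j)\sigma(2y_j^0).
\end{equation}

For $\lambda=\mu$ we may use \eqref{ur} in place of \eqref{uc}, and
the sign becomes $\prod_i\sigma(2r_i)\sigma(2\rho_i)$. Here
$\sigma(2r_i)=-1$ if and only if $d/2\leq(r_i\bmod d)<d$. By
\eqref{vk}, the part of $V_\mu^2$ with positive exponents is
$$\sum_i(t^{2r_i}+2\ep t^{r_i})+2\sum_{i<j}(t^{r_i-r_j}+t^{r_i+r_j}).$$
So \eqref{abs} equals $|W_d(r)/W_d(\rho)|$, which proves (a).

For regular $\lambda$, the numbers $|y_j|$ are distinct and positive.
After reordering, they are the sequence of a partition $\lambda^*$
with at most $m$ parts. By \eqref{vc}, $V_{\lambda^*}=V_\lambda$. Thus
\eqref{abs} and \eqref{sg2} give
\begin{equation}\label{mod}
w_{d,n}(\lambda;n)=(-1)^{|\{j;\ y_j<0\}|}\,w_{d,n}(\lambda^*;n).
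\end{equation}
The partitions with $\lambda^*=\nu$ are obtained by negating finitely
many of the $y_j(\nu)$, and negating $y$ increases the size by $2y$.
Therefore,
\begin{equation}\label{fib}
\begin{split}
\sum_{\lambda^*=\nu}q^{|\lambda|}w_{d,n}(\lambda;n)
&=q^{|\nu|}w_{d,n}(\nu;n)\prod_{j=1}^\infty(1-q^{2y_j(\nu)})\\
&=q^{|\nu|}w_{d,n}(\nu;n)\,
\frac{(q^{1+\ep};q^2)_\infty}{\prod_{i=1}^m(1-q^{2k_i(\nu)})}.
\end{split}
\end{equation}

Finally, \eqref{sim} says that $t^d-1$ divides
$$D=t^n(B_\lambda-B_\mu)-(\bar B_\lambda-\bar B_\mu).$$
Since $D(1)=0$, this holds if and only if $t^d-1$ divides
$(t-1)D=t^{(n+1)/2}(V_\lambda-V_\mu)$. Hence $\lambda\sim\lambda^*$.
Moreover, by \eqref{vk}, a partition $\nu$ with at most $m$ parts
satisfies $\nu\sim\mu$ if and only if $k(\nu)\simeq r$. For such
$\nu$, part (a) gives
$$\frac{q^{|\nu|}w_{d,n}(\nu;n)}{q^{|\mu|}w_{d,n}(\mu;n)}
=\frac{q^{|k(\nu)|}W_d(k(\nu))}{q^{|r|}W_d(r)}.$$
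Summing \eqref{fib} over these $\nu$ proves (b).
\end{proof}

\subsection{A limit of the Frobenius determinant}
In this subsection, $0<p<1$ and $\theta(x)=\theta(x;p)$. We use
Frobenius' evaluation \cite{fr}, in the form given in \cite{r1},
\begin{equation}\label{fd}
\det_{1\leq i,j\leq a}\left(\frac{\theta(tx_iy_j)}{\theta(t)\theta(x_iy_j)}\right)
=\frac{\theta(t\prod_ix_iy_i)\prod_{i<j}x_jy_j\theta(x_i/x_j)\theta(y_i/y_j)}
{\theta(t)\prod_{i,j}\theta(x_iy_j)}.
\end{equation}
We also use Kronecker's expansion, a case of \cite[(5.2.1)]{gar},
\begin{equation}\label{kr}
\frac{(p;p)_\infty^2\,\theta(tx)}{\theta(t)\theta(x)}
=\sum_{u\in\Z}\frac{x^u}{1-tp^u},\qquad p<|x|<1.
\end{equation}
The next lemma is a confluent case of \eqref{fd}. For related
evaluations, see the Hankel determinants of \cite{mi} and the
$\widehat{\mathfrak{gl}}(a|a)$ identities in \cite{gr,ms2}.

\begin{lemma}\label{lh}
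For $t\neq0$ and $t\notin p^{\Z}$, summation over integers gives
$$\sum_{u_1<\dots<u_a}\ \prod_{i<j}(u_j-u_i)^2\prod_{i=1}^a
\frac{p^{u_i/2}}{1-tp^{u_i}}
=p^{\frac14a(a-1)}\prod_{j=0}^{a-1}j!^2\;
\frac{\theta(tp^{a/2})}{\theta(t)}\,\triangle(\sqrt p)^{2a^2}.$$
\end{lemma}

\begin{proof}
Multiply \eqref{fd} by $(p;p)_\infty^{2a}$. By \eqref{kr} and the
Cauchy--Binet formula, the left-hand side becomes
$$\sum_{u_1<\dots<u_a}
\frac{\det(x_i^{u_j})\det(y_i^{u_j})}{\prod_i(1-tp^{u_i})}.$$
Divide by $\prod_{i<j}(x_j-x_i)(y_j-y_i)$, and let $x_i\to\sqrt p$ and
$y_i\to1$. This extracts a Taylor coefficient at a point near which
the series converges uniformly, so it may be done termwise. On the
left, use
$$\lim_{x_1,\dots,x_a\to x}\frac{\det(x_i^{u_j})}{\prod_{i<j}(x_j-x_i)}
=x^{\sum_iu_i-\binom a2}\prod_{i<j}\frac{u_j-u_i}{j-i}.$$
On the right, use $x_j\theta(x_i/x_j)/(x_j-x_i)\to(p;p)_\infty^2$ and
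$(p;p)_\infty^2/\theta(\sqrt p)=\triangle(\sqrt p)^2$.
\end{proof}

\section{The special case $d=1$}\label{ssc}

For two alphabets $X$ and $Y$, let
$$\rs_{\lambda,\mu}(X;Y)
=\sum_\nu(-1)^{|\nu|}s_{\lambda/\nu}(X)s_{\mu/\nu'}(Y).$$
We need the following result of Littlewood and Koike; see \cite{ko} or
\cite[\S2.3]{a}. If $\lambda$ and $\mu$ have at most $n$ parts in
total, $X=(x_1,\dots,x_n)$ and $Y=(x_1^{-1},\dots,x_n^{-1})$, then
$\rs_{\lambda,\mu}(X;Y)$ is the irreducible character of
$\mathrm{GL}(n)$ with highest weight
$(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$.

\begin{proposition}\label{pu}
With $p_j$ denoting the power sums,
$$\sum_\lambda q^{|\lambda|}\rs_{\lambda,\lambda}(X;Y)
=(q;q^2)_\infty\exp\Bigg(\sum_{j=1}^\infty
\frac{q^j}{1+q^j}\,\frac{p_j(X)p_j(Y)}j\Bigg).$$
\end{proposition}

\begin{proof}
We adapt the method of \cite[I.5, Ex.\ 28]{ma}. Let $T$ be the
left-hand side, and put $\Pi=\exp(\sum_jq^jp_j(X)p_j(Y)/j)$. The skew
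Cauchy identity \cite[I.5, Ex.\ 26]{ma} gives
$$\sum_\lambda s_{\lambda/\nu}(qX)s_{\lambda/\nu'}(Y)
=\Pi\sum_\tau s_{\nu'/\tau}(qX)s_{\nu/\tau}(Y).$$
Multiplying by $(-q)^{|\nu|}$ and summing over $\nu$, we obtain
$$T=\Pi\sum_{\nu,\tau}(-q)^{|\nu|}q^{|\nu|-|\tau|}
s_{\nu'/\tau}(X)s_{\nu/\tau}(Y).$$
Let $\psi$ be the homomorphism with $p_j(X)\mapsto-q^jp_j(X)$ that
fixes $q$ and $Y$. It maps $s_{\lambda/\nu}(X)$ to
$(-q)^{|\lambda|-|\nu|}s_{\lambda'/\nu'}(X)$, so the last identity
says that $T=\Pi\,\psi(T)$.

Iterating gives $T=T|_{X=0}\prod_{i\geq0}\psi^i(\Pi)$, and the product
is the stated exponential. Finally,
$$T|_{X=0}=\sum_\lambda(-q)^{|\lambda|}s_{\lambda/\lambda'}(Y)
=\sum_{\lambda=\lambda'}(-q)^{|\lambda|}=(q;q^2)_\infty,$$
since self-conjugate partitions correspond to partitions into distinct
odd parts.
\end{proof}

Now put $p_j(X)=p_j(Y)=z$ for all $j$. The exponential becomes
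$\triangle(q)^{z^2}$, and $\rs_{\lambda,\lambda}$ becomes a polynomial
in $z$. At large integers $z=n$, Weyl's dimension formula shows that
this polynomial equals $W_1(k(\lambda))/W_1(\rho)$. By Lemma
\ref{lc}(a), it is therefore $w_{1,0}(\lambda;z)$. As dimensions are
positive, the sign factor in \eqref{w} is $+1$ for $d=1$. This proves
\eqref{hook}.

For $d=1$ all partitions are equivalent. Comparing \eqref{hook} at
$z=n$ with Lemma \ref{lc}(b), we recover the Kac--Wakimoto formulas
\begin{equation}\label{kw}
S_1(\rho;q)=W_1(\rho)\,q^{|\rho|}\,\triangle(q)^{n^2-\ep}.
\end{equation}

\begin{remark}
The same argument reproves Zagier's theorem in full. Let
$X=(x_1,\dots,x_n)$, $Y=X^{-1}$ and $L\geq\lambda_1$. By Koike's dual
Jacobi--Trudi formula (see \cite[\S2.3]{a}),
$\rs_{\lambda,\lambda}(X;Y)$ is, up to a factor independent of
$\lambda$, the determinant with the $2L$ rows
$$\big(e_{(n-1)/2\mp y_i+j}(X)\big)_{-L<j\leq L},\qquad1\leq i\leq L.$$
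So it vanishes unless $\lambda$ is regular, and it obeys the rule
\eqref{mod}. Summing as in \eqref{fib} turns Proposition \ref{pu} into
$$\prod_{i,j=1}^n\frac{(q^2x_i/x_j;q^2)_\infty}{(qx_i/x_j;q^2)_\infty}
=\triangle(q)^\ep\sum_{\lambda_1'\leq m}
\frac{q^{|\lambda|}\rs_{\lambda,\lambda}(X;X^{-1})}
{\prod_{i=1}^m(1-q^{2k_i(\lambda)})}.$$
This is the denominator formula for the affine superalgebra $Q(n-1)$,
as written in \cite[(2.16)]{r2}.
\end{remark}

\section{The general case}\label{sg}

Call an index $r$ \emph{reduced} if, for each $0\leq j\leq d$, its
entries congruent to $\pm j/2$ are the $a_j(r)$ smallest positive
numbers of that kind. Every choice of residue classes is represented
by exactly one reduced index. The index $\rho$ is reduced for all $n$
and $d$. For reduced $r$, with $a_j=a_j(r)$, we put
\begin{gather*}
N(r)=4a_0(a_0+1)+2\sum_{j=1}^{d-1}a_j^2+4a_d^2,\\
F_r(q)=\triangle(q^d)^{N(r)}\prod_{\substack{0<j<d\\ a_j\text{ odd}}}
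\frac{\theta(q^{d-j};q^{2d})}{\theta(q^j;q^{2d})}.
\end{gather*}

\begin{theorem}\label{ta}
For every positive integer $d$ and every reduced index
$r=(r_1,\dots,r_m)$,
$$S_d(r;q)=W_d(r)\,q^{|r|}\,F_r(q).$$
In particular, suppose that
\begin{equation}\label{par}
a_j\equiv a_{d-j}\pmod 2,\qquad 0<j<d.
\end{equation}
Then, for all integers $x$,
\begin{equation}\label{pure}
\sum_{\substack{k_1l_1+\dots+k_ml_m=|r|+x\\
k\simeq r,\ l_i\text{ \emph{odd positive}}}}W_d(k)
=W_d(r)\,\triangle_{N(r)}(x/d).
\end{equation}
\end{theorem}

The case $r=(d-s,s)$ is \eqref{t8}. In general, the numbers $0$ and
$\pm r_i$ that lie in a given residue class form an arithmetic
progression with difference $d$. Hence, with
$G(a)=\prod_{i=0}^{a-1}d^i\,i!$, the constant is
$$W_d(r)=G(2a_0+1)\,G(2a_d)\prod_{j=1}^{d-1}
(-1)^{\lfloor a_j/2\rfloor}G(a_j)^2.$$

The second theorem extends the first to complex rank.

\begin{theorem}\label{tb}
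Let $d\geq1$ and $n=2m+\ep\geq0$. Let $\mu$ be a partition with at
most $m$ parts such that $r=k(\mu)$ is reduced. Then, for every
$z\in\mathbb C$,
\begin{equation}\label{main}
\sum_{\lambda\sim\mu}q^{|\lambda|}w_{d,n}(\lambda;z)
=q^{|\mu|}w_{d,n}(\mu;z)\,(q^{1+\ep};q^2)_\infty\,
\triangle(q^d)^{(z^2-n^2)/d}\,F_r(q).
\end{equation}
\end{theorem}

At $z=n$, grouping the terms as in \eqref{fib} turns \eqref{main} into
Theorem \ref{ta}. Every case of Theorem \ref{ta} arises in this way,
since doubling $r$ and $d$ makes $r$ integral and only rescales the
identity.

The sums of \cite{r1} correspond to $r=\rho$. They have the following
evaluation for arbitrary $d$.

\begin{corollary}\label{ca}
Let $n\geq0$ and $d\geq1$. Define $s$ by $0\leq s\leq d$ and
$s\equiv\pm n\pmod{2d}$. Then
$S_d(\rho;q)=W_d(\rho)q^{|\rho|}F_\rho(q)$, where
$$F_\rho(q)=\triangle(q^d)^{(n^2-s^2)/d+s-\ep}
\prod_{\substack{0<j<s\\ s-j\text{ \emph{odd}}}}
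\frac{\theta(q^{d-j};q^{2d})}{\theta(q^j;q^{2d})}.$$
This is a power of $\triangle(q^d)$ if and only if \eqref{div} holds,
in which case one obtains \eqref{ros}.
\end{corollary}

For odd $d$, the product of the theta quotients over all odd $j<d$ is
$\triangle(q)/\triangle(q^d)$, and the product over all even $j<d$ is
its reciprocal. Thus,
$$F_\rho(q)=\begin{cases}
\triangle(q)\,\triangle(q^d)^{(n^2-1)/d},& n\text{ even},\ n\equiv\pm1,\\
\triangle(q^d)^{n^2/d}/\triangle(q),& n\text{ odd},\ n\equiv0.
\end{cases}$$
The case $d=n$ of the second formula is due to Getz and Mahlburg
\cite{gm}.

Taking $\mu=\emptyset$ in Theorem \ref{tb}, we obtain Rosengren's
numbers of triangles with no condition on $m$ or $d$. Let $\pi_0(x)$
and $\pi_1(x)$ count the partitions of $x$ into odd parts and into
even parts, respectively.

\begin{corollary}\label{cb}
Let $\mathcal P_{d,n}$ be the set of partitions such that
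$b_c(\lambda)=b_{-n-c}(\lambda)$ for all $c$. Then, for all integers
$d\geq1$ and $x\geq0$, all $m\in\mathbb C$ and either choice of sign,
\begin{align*}
\triangle_{4m^2/d}(x/d)&=\sum_{\lambda\in\mathcal P_{d,0},\ |\lambda|\leq x}
\pi_0(x-|\lambda|)\,w_{d,0}(\lambda;2m),\\
\triangle_{4m(m+1)/d}(x/d)&=\sum_{\lambda\in\mathcal P_{d,\pm1},\ |\lambda|\leq x}
\pi_1(x-|\lambda|)\,w_{d,\pm1}(\lambda;2m+1).
\end{align*}
\end{corollary}

Suppose that $m$ is a non-negative integer with $2m\equiv0$ in the
first formula, or $2m+1\equiv\pm1$ in the second. By Lemma \ref{lc},
the formulas then collapse to the three cases of
\cite[Theorem 4.1]{r1}.

Next, we determine when the sums \eqref{sd} count representations by
triangular numbers, possibly with coefficients. Put
$\kappa_\alpha(u)=(-1)^{u/\alpha-1}$ if $\alpha\mid u$, and
$\kappa_\alpha(u)=0$ otherwise. Let $\bar a_j\in\{0,1\}$ be the parity
of $a_j$.

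\begin{corollary}\label{cc}
\emph{(a)} The left-hand side of \eqref{pure} vanishes for all $x$ not
divisible by $d$ if and only if \eqref{par} holds. In particular,
\eqref{par} is necessary for \eqref{pure}.

\emph{(b)} Let $\alpha_1,\dots,\alpha_p$ be positive integers
different from $d$. There exist a reduced index $r$ and an integer
$M\geq0$ with
$$F_r(q)=\triangle(q^d)^M\,\triangle(q^{\alpha_1})\dotsm\triangle(q^{\alpha_p})$$
if and only if the numbers $d/\alpha_i$ are pairwise coprime odd
integers. In that case $M=N(r)-p$, and the indices that occur are
those with
\begin{equation}\label{wp}
\bar a_j-\bar a_{d-j}=\kappa_{\alpha_1}(j)+\dots+\kappa_{\alpha_p}(j),
\qquad 0<j<d.
\end{equation}
\end{corollary}

Finally, Corollary \ref{cb} cannot in general be brought to the form
\eqref{pure}.

\begin{proposition}\label{pn}
Let $N$ be real, and let $a\geq1$ and $b\geq0$ be integers. Let $W$ be
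a function on $\Z^{2m}$ that is a polynomial on each residue class
modulo some fixed integer. If
$$\triangle_N(x)=\sum_{\substack{k_1l_1+\dots+k_ml_m=ax+b\\ k_i,\,l_i\geq1}}W(k,l)$$
for all integers $x\geq0$, then $N$ is an even integer.
\end{proposition}

\section{Proof of Theorems \ref{ta} and \ref{tb}}\label{sp}

We begin with a description of $N(r)$. Suppose that $r=k(\mu)$, and
consider the $n$ numbers $\pm r_i$, together with $0$ if $n$ is odd.
They lie in $\Z+(n+1)/2$, which consists of $d$ classes modulo $d$.
Let $v_1,\dots,v_d$ count how many of them fall in each class. We have
$a_j=0$ unless $j\equiv n+1\pmod2$. For $j$ of that parity, the count
is $2a_0+1$ if $j=0$, it is $2a_d$ if $j=d$, and otherwise it is $a_j$
in each of the two classes $\pm j/2$. Hence,
\begin{equation}\label{nv}
\sum_{i=1}^dv_i=n,\qquad\sum_{i=1}^dv_i^2=N(r)+\ep.
\end{equation}

\medskip
{\bf Proof of Theorem \ref{ta}.}
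Write $f(k)=q^k/(1-q^{2k})$. Choosing $k\simeq r$ amounts to choosing,
independently for each $0\leq j\leq d$, a set of $a_j$ positive
numbers congruent to $\pm j/2$. No factor of $W_d(k)$ involves two
different values of $j$. Thus,
$$S_d(r;q)=\Sigma_0\Sigma_1\dotsm\Sigma_d,$$
where $\Sigma_j$ is the sum of $W_d(k)\prod_if(k_i)$ over the sets
belonging to $j$. Below, $\doteq$ denotes equality up to a non-zero
constant times a power of $q$.

For $j=0$ and $j=d$ we write $k=dk'$. The entries of $k'$ are
arbitrary distinct positive elements of $\Z$ and of $\Z+\frac12$,
respectively, and $W_d(k)$ is a constant multiple of $W_1(k')$. By
\eqref{kw}, with $n=2a_0+1$ and $n=2a_d$,
$$\Sigma_0\doteq\triangle(q^d)^{4a_0(a_0+1)},\qquad
\Sigma_d\doteq\triangle(q^d)^{4a_d^2}.$$

Now let $0<j<d$. Each positive $k_i\equiv\pm j/2$ equals $|j/2+du_i|$
for a unique integer $u_i$. The number $j/2+du_i$ is negative
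precisely when $k_i$ contributes $-1$ to the sign of $W_d(k)$. Since
$f$ is odd, that sign combines with $f(k_i)$ to give $f(j/2+du_i)$.
For each pair $i<i'$, exactly one of the congruences
$k_i\equiv\pm k_{i'}$ holds, and the corresponding factor of $W_d(k)$
is $d^2(u_i-u_{i'})^2$. We may therefore apply Lemma \ref{lh} with
$p=q^{2d}$, $t=q^j$ and $a=a_j$. It gives
$$\Sigma_j\doteq\triangle(q^d)^{2a_j^2}\,
\frac{\theta(q^{j+a_jd};q^{2d})}{\theta(q^j;q^{2d})}.$$
By quasi-periodicity, the numerator is $\doteq\theta(q^j;q^{2d})$ for
even $a_j$. For odd $a_j$, it is
$\doteq\theta(q^{d+j};q^{2d})=\theta(q^{d-j};q^{2d})$.

Altogether, $S_d(r;q)\doteq F_r(q)$. Since $r$ is reduced, it is the
unique $k\simeq r$ for which $|k|$ is minimal. So the leading term of
$S_d(r;q)$ is $W_d(r)q^{|r|}$, while $F_r(0)=1$. This determines the
missing factor.

Under \eqref{par}, the theta quotients for $j$ and $d-j$ cancel, and
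the one for $j=d/2$ equals $1$. Comparing coefficients then gives
\eqref{pure}. \qed

\medskip
{\bf Proof of Theorem \ref{tb}.}
By Lemma \ref{lc}(b) and Theorem \ref{ta}, \eqref{main} holds at
$z=n$. We claim that replacing $n$ by $n'=n+2d$, with $\mu$ fixed,
preserves the hypotheses and changes neither side of \eqref{main}.

Clearly $w_{d,n}$, $\sim$ and $\ep$ are unchanged. The new index $r'$
consists of the numbers $r_i+d$, together with all $d$ elements of
$\Z+(n+1)/2$ in $(0,d]$. It is again reduced. Each $v_i$ increases by
$2$, so the parities of $a_1,\dots,a_{d-1}$ are unchanged. By
\eqref{nv},
$$N(r')-N(r)=4n+4d=\frac{n'^2-n^2}d.$$
Thus $F_{r'}(q)=\triangle(q^d)^{(n'^2-n^2)/d}F_r(q)$, which proves the
claim.

It follows that \eqref{main} holds for $z=n,\,n+2d,\,n+4d,\dots$. On
both sides, the coefficient of each power of $q$ is a polynomial in
$z$. Hence \eqref{main} holds for all $z$. \qed

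\medskip
{\bf Proof of Corollary \ref{ca}.}
For $r=\rho$, the $n$ numbers counted in \eqref{nv} are consecutive,
so the $v_i$ differ by at most one. This gives
$$N(\rho)+\ep=\frac{n^2+s(d-s)}d,$$
which is the stated exponent.

For $0<j<d$, the number $a_j$ counts the elements of
$$I_n=\{1-n,\,3-n,\,\dots,\,n-1\}$$
that are congruent to $j$ modulo $2d$. Its parity is invariant under
$n\mapsto n+2d$. For $n\leq2d$, it is also invariant under
$n\mapsto2d-n$. Indeed, $I_n$ and $2d+I_{2d-n}$ together form $2d$
consecutive integers of the same parity. So we may replace $n$ by $s$,
and then $a_j$ is odd exactly for $j=s-1,s-3,\dots,1+\ep$. This proves
the formula for $F_\rho$.

This set of $j$ is invariant under $j\mapsto d-j$ if and only if
$s\leq1$ or $s+\ep=d$, which is equivalent to \eqref{div}. The last
assertion now follows from Corollary \ref{cc}(a), proved below. \qed

\medskip
{\bf Proof of Corollary \ref{cb}.}
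Take $\mu=\emptyset$ and $n=0$, $1$ or $2d-1$ in Theorem \ref{tb}. In
each case $F_\rho(q)=\triangle(q^d)^{(n^2-\ep)/d}$, so
$$\sum_{\lambda\in\mathcal P_{d,n}}q^{|\lambda|}w_{d,n}(\lambda;z)
=(q^{1+\ep};q^2)_\infty\,\triangle(q^d)^{(z^2-\ep)/d}.$$
Put $z=2m+\ep$, where $m$ is now the given complex number. Then divide
by $(q^{1+\ep};q^2)_\infty$ and compare coefficients. \qed

\medskip
{\bf Proof of Corollary \ref{cc}.}
A power series with constant term $1$ has a unique expansion
$\prod_{u\geq1}(1-q^u)^{-\kappa(u)}$. For $\triangle(q^\alpha)$, the
exponents are $\kappa_\alpha$. For $F_r$, they are determined by
\begin{equation}\label{ex}
\kappa(j)=\bar a_j-\bar a_{d-j}\quad(0<j<d),\qquad
\kappa(d)=N(r),\qquad\kappa(u+d)=-\kappa(u).
\end{equation}
Now $F_r$ is a series in $q^d$ if and only if $\kappa(u)=0$ whenever
$d\nmid u$. This proves (a).

For (b), suppose that $\kappa=M\kappa_d+\sum_i\kappa_{\alpha_i}$. Let
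$L$ be a common multiple of $2d$ and all $2\alpha_i$. Then
$\kappa(L)=-M-p$, so $\kappa(L+d)=M+p$. This forces
$\kappa_{\alpha_i}(d)=1$ for all $i$. That is, each $d/\alpha_i$ is an
odd integer, and $M+p=N(r)$.

If $g>1$ divides two of the $d/\alpha_i$, then all
$\kappa_{\alpha_i}(d/g)$ are non-negative and two of them equal $1$.
Then $\kappa(d/g)\geq2$, which contradicts \eqref{ex}. So the
$d/\alpha_i$ are pairwise coprime, and \eqref{wp} follows from
\eqref{ex}.

Conversely, let the $d/\alpha_i$ be odd and pairwise coprime. For
$0<j<d$, at most one $\alpha_i$ divides $j$. So the right-hand side of
\eqref{wp} takes values in $\{0,\pm1\}$, and it changes sign under
$j\mapsto d-j$. We can therefore solve \eqref{wp} by taking $a_j$ odd
exactly where that side equals $1$. For any solution, \eqref{ex} gives
$$\kappa=(N(r)-p)\kappa_d+\sum_i\kappa_{\alpha_i}.$$
Finally, each $a_{\alpha_i}$ is odd, so $N(r)\geq2p$ and $M\geq0$.
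\qed

\medskip
{\bf Proof of Proposition \ref{pn}.}
After enlarging the period of $W$, we may assume that $W$ vanishes
unless $\sum_ik_il_i\equiv b\pmod a$. Then $q^b\triangle(q^a)^N$ is,
up to a polynomial in $q$, a linear combination of products of series
$\sum k^il^jq^{kl}$, in which $k$ and $l$ run through arithmetic
progressions.

Put $q=e^{-u}$. The Mellin transform of such a series is $\Gamma(s)$
times an exponential and two Hurwitz zeta functions, evaluated at
$s-i$ and $s-j$. It has poles only at integers and decays rapidly in
vertical strips. Shifting the contour in the inversion formula gives a
complete asymptotic expansion as $u\to0^+$, in terms
$u^\beta(\log u)^\gamma$ with $\beta\in\Z$. Hence
$q^b\triangle(q^a)^N$ has an expansion of the same kind.

On the other hand, comparison with a Gaussian integral gives
$\triangle(e^{-u})\sim\sqrt{\pi/2u}$. Thus
$q^b\triangle(q^a)^N\sim(\pi/2au)^{N/2}$, and $N/2$ must be an
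integer. \qed

\end{document}
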